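# Infinite Resonance Clusters of Planetary Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly resonant triads of planetary (Rossby) waves on a rotating sphere combine into *clusters*. The known picture of these clusters comes from enumeration in bounded spectral domains, where all of them are necessarily finite. We prove that without the cutoff there is an *infinite* cluster, all of whose triads have non-zero interaction coefficients. At least const·√L modes of degree at most L belong to infinite clusters. We also prove that cutting the connections between passive modes does not reduce the problem to clusters of bounded size. The dispersion law on the sphere has no scaling symmetry. The main step is to construct a substitute for it: a finite chain of triads, depending polynomially on a parameter t, which connects a mode with parameter t to the corresponding mode with parameter 10t. Accidental zeros of the interaction coefficients are shown to be too rare to disconnect the resulting network.

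## I. INTRODUCTION

### A. How large can a resonant cluster be?

At very small amplitudes, waves in a bounded system exchange energy mainly through exact resonances. Triads with common modes form clusters, and the size of a cluster fixes the number of equations needed to describe it.

L'vov, Pomyalov, Procaccia and Rudenko [1], continuing the work of Kartashova and L'vov [2], studied this regime for planetary waves on a sphere and named it *finite-dimensional wave turbulence*. In a triad they call the mode of highest frequency *active* (A) and the other two *passive* (P). They described all clusters in the domain $\ell\le1000$, the largest of which has 3691 triads. Cutting the PP-connections, which obstruct energy transfer, they obtained *PP-irreducible* pieces of at most 130 triads.

They also anticipated that infinite clusters appear as the spectral domain grows. Enumeration cannot decide this, and to our knowledge it has not been proved. Infinite series of individual triads (see, e.g., Ref. [3]) do not decide it either, since their members need not be connected.

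More is known on the periodic $\beta$-plane. There the triads have been parametrized [4,5], and percolation of *quasi*-resonances has been observed numerically [6]. The result closest to ours is due to Kishimoto and Yoneda [7]. They found a $\beta$-plane cluster containing a wave vector together with its double, which is therefore infinite by scale invariance. We borrow their idea of self-similarity. Their argument itself does not apply to the sphere, where the resonance condition is inhomogeneous and multiples of a solution are not, in general, solutions.

We call a resonant triad *interacting* if its interaction coefficient is not zero. Our results are the following.

**Theorem 1.** *Interacting triads of planetary waves on the sphere form at least one infinite cluster. For all large $L$, at least $\mathrm{const}\cdot\sqrt L$ modes with $\ell\le L$ belong to such clusters, with a positive constant.*

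**Theorem 2.** *For every $K$ there is a mode that is active in at least $K$ interacting triads. Hence the size of PP-irreducible clusters is unbounded.*

Neither statement uses zonal modes or triads with two equal degrees.

### B. Plan of the paper

Section II fixes the definitions. Section III introduces a family of triads and two ways of making it depend on a parameter. In Sec. IV these are combined into self-similar chains. This already gives an infinite cluster in the sense of Refs. [1,2], where only the selection rules are imposed. Section V treats the interaction coefficients and completes the proof of Theorem 1. Theorem 2 is proved in Sec. VI, and Sec. VII lists conclusions and open questions.

## II. RESONANT TRIADS ON A SPHERE

### A. Resonance conditions and clusters

The linear modes $[m,\ell]$ of the barotropic vorticity equation are spherical harmonics, with frequencies $\omega=-2\Omega m/N$, where $N=\ell(\ell+1)$. We always take $1\le m\le\ell$. Three modes with distinct degrees form a *resonant triad* if [1,2]

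$$
m_1+m_2=m_3,\qquad \frac{m_1}{N_1}+\frac{m_2}{N_2}=\frac{m_3}{N_3},\tag{1a}
$$

$$
|\ell_1-\ell_2|<\ell_3<\ell_1+\ell_2,\qquad \ell_1+\ell_2+\ell_3\ \text{ is odd}.\tag{1b}
$$

Mode 3 is the active one. A cluster is a set of triads connected through common modes.

Each mode belongs to only finitely many triads. Indeed, $1/N_3$ is a weighted mean of $1/N_1$ and $1/N_2$, so we may assume $\ell_1<\ell_3<\ell_2<\ell_1+\ell_3$. At fixed $\ell_1$ the ratio

$$
\frac{m_2}{m_1}=\frac{N_2(N_3-N_1)}{N_1(N_2-N_3)}
$$

grows like $\ell_2^3$, while it cannot exceed $\ell_2$. An infinite cluster must therefore contain an infinite chain of triads.

### B. Interaction coefficients

The coefficient $Z$ of a triad is the integral of one harmonic against the Jacobian of the other two. Under conditions (1b) it equals a non-zero factor times a product of Wigner symbols [8]:

$$
Z\propto\begin{pmatrix}\ell_1+1&\ell_2+1&\ell_3+1\\0&0&0\end{pmatrix}
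\begin{pmatrix}\ell_1&\ell_2&\ell_3\\m_1&m_2&-m_3\end{pmatrix}.\tag{2}
$$

The first symbol is not zero, because its upper entries have an even sum and satisfy the triangle inequalities [9]. By the standard generating formula [9], the second is a non-zero multiple of the coefficient $\mathcal C$ of $x_1^{\ell_1+m_1}x_2^{\ell_2+m_2}x_3^{\ell_3-m_3}$ in

$$
(x_2-x_3)^{J_1}(x_3-x_1)^{J_2}(x_1-x_2)^{J_3},\qquad J_k=\ell_1+\ell_2+\ell_3-2\ell_k .\tag{3}
$$

Wigner symbols have infinitely many accidental zeros [10]. Thus the selection rules alone do not establish that $Z\neq0$.

## III. POLYNOMIAL FAMILIES OF TRIADS

### A. Modes with $m\approx\ell/3$

To an integer $f>1$ not divisible by 3 we assign the mode

$$
\mathcal M(f)=\begin{cases}[(f-1)/3,\ f-1],& f\equiv1\pmod 3,\\ [(f+1)/3,\ f],& f\equiv2\pmod 3.\end{cases}
$$

In both cases $m/N=1/(3f)$. We call a triple of positive integers $(f,\tilde f;n)$ *admissible* if

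$$
f\tilde f=n(n+1),\qquad f\tilde f\equiv2\pmod3,\qquad f+\tilde f+n\ \text{ is even}.\tag{4}
$$

For such a triple the modes

$$
\mathcal M(f),\qquad \mathcal M(\tilde f),\qquad [(f+\tilde f)/3,\ n]\tag{5}
$$

satisfy Eq. (1a). The sum of their degrees, $f+\tilde f+n-1$, is odd. For example, $(7,8;7)$ gives the triad $[2,6],[3,8],[5,7]$ listed in Ref. [1].

The first of Eqs. (4) says that $2f$ and $2\tilde f$ form a Diophantine pair; graphs of such pairs are studied in Ref. [11]. Without further restrictions, infinite paths in this graph are easy to find. The difficulty here is the triangle inequality. For large $f$ it confines $n/f$ between the golden ratio and its inverse.

### B. Links

A *link* is a triple $(F,\tilde F;\nu)$ of quadratic polynomials in $t$, with rational coefficients and positive leading coefficients, such that:

- $F\tilde F=\nu(\nu+1)$ identically;
- the values at $t=0$ form an admissible triple;
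- the *ratio* $r=\lim_{t\to\infty}\nu/F$ satisfies $5/8\le r\le8/5$ and $r\neq1$.

Interchanging $F$ and $\tilde F$ replaces $r$ by $1/r$ and again gives a link. So does multiplying $t$ by a positive rational number. We write $F\sim G$ if $F$ and $G$ are joined by a finite sequence of links.

Given finitely many links, let $M$ be six times a common denominator of their coefficients. For $t\in M\mathbb Z$ all values are integers, congruent modulo 6 to those at $t=0$. Hence they form admissible triples. As $t\to\infty$,

$$
\frac{(\ell_1,\ell_2,\ell_3;\,m_1,m_2)}{\ell_3}\to\Big(\frac1r,\,r,\,1;\ \frac\kappa r,\,\kappa r\Big),\tag{6}
$$

with $\kappa=1/3$. Since $0<|r-1/r|<1$ and $r+1/r<3$, the degrees are eventually distinct, the triangle inequalities hold, and $m_3<\ell_3$. Therefore *every link gives a resonant triad for all large $t\in M\mathbb Z$.*

The arithmetic conditions are thus checked at $t=0$ and the inequalities at $t=\infty$. The triple at $t=0$ may violate the triangle inequality, and we shall use this freedom.

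### C. Two types of links

*a. Proportional links.* For rational $\rho>0$ put

$$
\nu=\rho F-1,\qquad \tilde F=\rho\nu .\tag{7}
$$

Then $F\tilde F=\nu(\nu+1)$ and $r=\rho$.

*b. Shifting links.* Consider a polynomial with rational roots,

$$
F=f\,(1+t/\alpha)(1+t/\beta),\qquad 0<\alpha<\beta .
$$

We denote it by $\langle f,\eta,g\rangle$, where $\eta=\ln(\beta/\alpha)$ and $g=\beta-\alpha$. We also use

$$
z=\beta/g=1/(1-e^{-\eta})>1,
$$

which decreases with $\eta$. For an admissible triple $(f,\tilde f;n)$ define

$$
\tilde F=\langle\tilde f,\ \eta+\delta_n,\ g\rangle,\qquad \delta_n=\ln(1+1/n),\tag{8}
$$

and let $-\tilde\alpha,-\tilde\beta$ be its roots. Then

$$
\nu=n(1+t/\tilde\alpha)(1+t/\beta)\quad\text{satisfies}\quad \nu+1=(n+1)(1+t/\alpha)(1+t/\tilde\beta).
$$

Indeed, the leading coefficients of the two products agree by the choice of $\delta_n$. The linear coefficients then agree because $\tilde\alpha+\beta=\alpha+\tilde\beta$. Multiplying the products gives $F\tilde F=\nu(\nu+1)$. Using $\alpha=g/(e^\eta-1)$ one finds

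$$
r=\frac{n+z}{f},\qquad \tilde z=\frac{(n+1)z}{n+z}<z .\tag{9}
$$

A shifting link preserves the gap $g$ between the roots, whereas a proportional link changes it. We shall change the gap once and then restore $f$ and $\eta$ by shifting links. The net effect is a rescaling of $t$.

## IV. SELF-SIMILAR CHAINS

### A. Choice of the values at $t=0$

Put

$$
c=\frac{28}{99},\qquad Q(X)=\frac{X(X+c)}{2+c}.
$$

For $\rho>0$ define $\hat\rho=\rho^2(2+c)/(1+c\rho)$ and $R=1+2/(c\rho)$. Direct multiplication gives

$$
Q(X)-2=(X-2)\Big(1+\frac X{2+c}\Big),\tag{10a}
$$

$$
\hat\rho\,Q(X)-1=\frac{(\rho X-1)(\rho X+1+c\rho)}{1+c\rho}.\tag{10b}
$$

We use two values of $\rho$. One suffices for the present Section, and the second will serve to bypass zeros of $Z$.

| | $\rho$ | $1+c\rho$ | $\hat\rho$ | $R$ |
|---|---|---|---|---|
| 1 | 11/14 | 11/9 | 113/98 | 10 |
| 2 | 17/26 | 1525/1287 | 32657/39650 | 1406/119 |

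Here $1525=5^2\cdot61$ and $39650=2\cdot13\cdot1525$.

**Lemma 1.** *There are infinitely many $j$ for which*

$$
B=(2+c)(4^j-1),\qquad V=Q(B)=2+4^j(B-2)\tag{11}
$$

*are integers congruent to 2 modulo 6 and, for both rows of the table, the following triples are admissible:*

$$
(B,\rho n;\,n)\ \text{ with } n=\rho B-1,\qquad (V,\hat\rho\hat n;\,\hat n)\ \text{ with } \hat n=\hat\rho V-1 .\tag{12}
$$

*Proof.* The second expression for $V$ follows from Eq. (10a). Take $j=30k$ and use

$$
2^{60}-1=3^2\cdot5^2\cdot7\cdot11\cdot13\cdot31\cdot41\cdot61\cdot151\cdot331\cdot1321 .
$$

Then $B=226(2^{60k}-1)/99$ is an integer, and $B\equiv V\equiv2\pmod 8$. We require in addition

$$
\begin{aligned}
B&\equiv2\pmod3, & B&\equiv14/11\pmod{7^3},\\
B&\equiv26/17\pmod{13^2},\quad & B&\equiv-3050/1683\pmod{5^4\cdot61^2}.
\end{aligned}\tag{13}
$$

The last fraction equals $-(1/\rho_2+c)$, and $3050=2\cdot5^2\cdot61$.

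Conditions (13) prescribe $2^{60k}=1+99B/226$ modulo $3^3$, $7^3$, $13^2$, $5^4$ and $61^2$. The prescribed residues equal 1 modulo $3^2$, $7$, $13$, $5^2$ and $61$, respectively. These are the exact powers of the five primes in $2^{60}-1$. In each case, therefore, $2^{60}$ generates the group of all such residues. The conditions fix $k$ modulo $3$, $49$, $13$, $25$ and $61$, and the Chinese remainder theorem gives infinitely many solutions.

Each of the four fractions $\rho,\hat\rho$ has the form $q/p$, with $q\equiv p\equiv2\pmod 3$ and $q\equiv p/2\pmod4$, both $q$ and $p/2$ being odd. It is enough to show that the corresponding $n$ or $\hat n$ is a multiple of $2p$. The three entries of the triple are then even integers, with residues $2,1,1$ modulo 3.

Divisibility by 4 follows from $B\equiv V\equiv2\pmod8$. By Eq. (13),

$$
7^2\mid\rho_1B-1,\qquad 13\mid\rho_2B-1,\qquad \rho_2B+1+c\rho_2\equiv0\pmod{1525^2}.
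$$

Equation (10b) now gives $7^2\mid\hat n_1$ and $13\cdot1525\mid\hat n_2$. ∎

From now on $B$ is a sufficiently large number of this form.

### B. A ladder from $B$ to $V$

Let $\Lambda$ be the additive group generated by $2\delta_{n_1}$ and $2\delta_{n_2}$, where $n_{1,2}=\rho_{1,2}B-1$. This group is dense in $\mathbb R$. Otherwise the two distinct fractions $(n+1)/n$ would be powers of one rational number. One of them would then be a perfect power, which is impossible for a ratio of consecutive positive integers.

Define

$$
V_i=2+4^i(B-2),\qquad U_i=V_i-1,
$$

so that $V_0=B$, $V_j=V$ and $V_{i+1}=4U_i-2$. The following triples are admissible:

$$
(V_i,U_i;\,U_i),\qquad (V_{i+1},U_i;\,2U_i-1).\tag{14}
$$

The second violates the triangle inequality, but it supports shifting links in a suitable range of $z$.

**Lemma 2.** *For every $i\ge0$ we have $\langle V_i,\eta,g\rangle\sim\langle V_i,\eta^*,g\rangle$, provided that $\eta^*-\eta\in\Lambda$ and both polynomials have $z\le V_i/2$.*

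*Proof.* The condition $z\le V_i/2$ defines a half-line $I_i$ of values of $\eta$, unbounded above.

*a. Loops.* Let $\eta\in I_i$ and apply Eq. (8) twice, along $V_i\to U_i\to V_i$. By Eq. (9) the two ratios are $1+(z-1)/V_i$ and $1+\tilde z/U_i$. Both lie in $(1,8/5]$. Since links can be reversed, we can move within $I_i$ by any integer multiple of

$$
\vartheta_i=2\ln\frac{V_i}{V_i-1}.
$$

*b. The case $i=0$.* When $z\le2$ we may also go along $B\to\rho n\to B$, using the first triple in Eq. (12). For large $B$ the two ratios are close to $\rho$ and $1/\rho$, so both steps are links. Together they add $2\delta_n$ to $\eta$.

Raise $\eta$ and $\eta^*$ by the same large multiple of $\vartheta_0$. They can then be joined by finitely many steps $\pm2\delta_{n_1},\pm2\delta_{n_2}$ within the region $z\le2$.

*c. From $i$ to $i+1$.* Let $W\subset I_{i+1}$ be the interval on which $V_{i+1}/8\le z\le V_{i+1}/6$. Its length satisfies

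$$
|W|=\ln\frac{V_{i+1}-6}{V_{i+1}-8}>\vartheta_{i+1}.
$$

For $\eta\in W$ go along $V_{i+1}\to U_i\to V_i$. The first step has

$$
r=\frac12+\frac z{V_{i+1}}\in\Big[\frac58,\frac23\Big],\qquad
\frac{\tilde z}{U_i}=\frac{2z}{V_{i+1}/2+z}\le\frac12 .
$$

The second has ratio $1+\tilde z/U_i\in(1,3/2]$. Both are links, and together they translate $W$ into $I_i$. By the induction hypothesis, the Lemma holds for any two points of $W$ that differ by an element of $\Lambda$.

Two points of $I_{i+1}$ at a distance less than $|W|-\vartheta_{i+1}$ can be brought into $W$ by the same multiple of $\vartheta_{i+1}$. This proves the Lemma for small differences. By density, every positive element of $\Lambda$ is a sum of small positive elements, and the general case follows. ∎

### C. A substitute for scale invariance

**Proposition 3.** *$Q(B+t)\sim Q(B+Rt)$ for $R=10$ and for $R=1406/119$.*

*Proof.* We have $Q(B+t)=\langle V,\eta_0,c\rangle$ with $\eta_0=\ln(1+c/B)$. Apply the proportional link with ratio $\hat\rho$, which is allowed by Lemma 1. By Eq. (10b) the new polynomial again has rational roots, given by

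$$
\alpha=B-1/\rho,\qquad \beta=B+c+1/\rho,\qquad \beta-\alpha=Rc .
$$

Now return to the value $V$ by a shifting link, along the same triple $(V,\hat\rho\hat n;\hat n)$. Here $z$ is of order $B$, while $\hat n$ is of order $B^2$. The ratio is therefore close to $1/\hat\rho$ and is allowed. Since $e^{\delta_{\hat n}}=B(B+c)/(\alpha\beta)$, the resulting $\eta$ satisfies

$$
e^{\eta}=\frac\beta\alpha\,\frac{B(B+c)}{\alpha\beta}=\frac{B+c}B\Big(\frac{\rho B}{\rho B-1}\Big)^2 .
$$

Thus we have reached $\langle V,\eta_0+2\delta_n,Rc\rangle$.

For both $\eta_0$ and $\eta_0+2\delta_n$ we have $z=O(B)<V/2$. Lemma 2 joins this polynomial to

$$
\langle V,\eta_0,Rc\rangle=Q(B+t/R).
$$

Finally, replace $t$ by $Rt$. ∎

Only finitely many links were used. Hence, for a large $t_0\in M\mathbb Z$, all the modes

$$
\mathcal M\big(Q(B+10^i t_0)\big),\qquad i=0,1,2,\dots,
$$

belong to one cluster of resonant triads. It remains to show that an infinite cluster survives when the triads with $Z=0$ are removed.

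## V. NON-VANISHING OF THE INTERACTION

Throughout this Section $s=r+1/r$ and $d=r-1/r$, so that $s^2-d^2=4$.

The division into oscillatory and non-oscillatory regions, and the cosine form of the asymptotics, are due to Ponzano and Regge and to Schulten and Gordon [12]. We derive the versions needed here, because the constant term of the phase along a quadratic family must be known exactly.

### A. The non-oscillatory region

**Lemma 4.** *Let a sequence of resonant triads with $\ell_3\to\infty$ satisfy Eq. (6), with $0<\kappa<1$ and $d^2>1-4\kappa^2$. Then $Z\ne0$ for all but finitely many of them.*

*Proof.* The Clebsch–Gordan coefficients $C_\mu=\langle\ell_1,\mu;\ell_2,m_3-\mu|\ell_3,m_3\rangle$ form a non-zero eigenvector of the squared total angular momentum:

$$
a_{\mu+1}C_{\mu+1}+a_\mu C_{\mu-1}=b_\mu C_\mu ,\tag{15}
$$

$$
a_\mu^2=(\ell_1+\mu)(\ell_1-\mu+1)(\ell_2-m_3+\mu)(\ell_2+m_3-\mu+1),
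$$

$$
b_\mu=N_3-N_1-N_2-2\mu(m_3-\mu).
$$

Uniformly in $\mu$, both $b_\mu^2-4a_\mu^2$ and $b_\mu^2-4a_{\mu+1}^2$ equal $\ell_3^4[D(\mu/\ell_3)+o(1)]$. The quartic and cubic terms cancel, and $D$ is a quadratic polynomial with leading coefficient 4. By assumption,

$$
D(\kappa/r)=(d^2+1+2\kappa^2)^2-4(1-\kappa^2)^2>0 .
$$

Since $D$ is convex, it is at least this large on one side of $\kappa/r$. For large $\ell_3$ we therefore have $|b_\mu|>a_\mu+a_{\mu+1}$ for all $\mu$ on one side of $m_1$.

Suppose $C_{m_1}=0$. Apply Eq. (15) where $|C_\mu|$ is largest on that side. It shows that all coefficients on that side vanish. The recurrence then makes all the others vanish, which is a contradiction. ∎

For links $\kappa=1/3$, so Lemma 4 covers $d^2>5/9$. Equality is impossible because $d$ is rational.

### B. The oscillatory region

Consider a link with $d^2<5/9$. Collect its wave numbers in the vector

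$$
P(t)=(\ell_1,\ell_2,\ell_3;\,m_1,m_2,-m_3)=P_2t^2+P_1t+P_0 .
$$

Then $P_2=aE$, where $a>0$ is the leading coefficient of $\nu$ and

$$
E=(\lambda_1,\lambda_2,\lambda_3;\mu_1,\mu_2,\mu_3)=\Big(\frac1r,r,1;\frac1{3r},\frac r3,-\frac s3\Big).
$$

The values of $J_k$ for the vector $E$ are $(j_1,j_2,j_3)=(1+d,\,1-d,\,s-1)$. They are positive, and their sum is $s+1$.

Put $x_i=e^{\xi_i}$ and $u_1=(\xi_2-\xi_3)/2$, with $u_2,u_3$ defined cyclically. By Cauchy's formula, $\mathcal C$ is a positive multiple of the mean of $e^{S(P;\xi)}$ over any torus $|x_i|=\mathrm{const}$, where

$$
S(P;\xi)=\sum_kJ_k\ln\sinh u_k-m_1\xi_1-m_2\xi_2+m_3\xi_3 .
$$

The integrand depends on two angle differences only. With local branches of the logarithms fixed, $S$ is linear in $P$.

We choose the torus $|x_i|^2=(\lambda_i+\mu_i)/(\lambda_i-\mu_i)$. Its dominant points are given by the closure condition familiar from coherent-state methods [13], as we now verify.

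Let $\mathbf n_i$ be the unit vector with stereographic coordinate $x_i$. On the torus its vertical component is $\mu_i/\lambda_i$. Put

$$
w_1=\frac{\lambda_2\lambda_3|\mathbf n_2-\mathbf n_3|^2}{(s+1)j_1},
$$

and define $w_2,w_3$ cyclically. On the torus, $\mathrm{Re}\,S(E;\xi)=\frac12\sum j_k\ln w_k+\mathrm{const}$. For arbitrary unit vectors,

$$
\sum_kj_k\ln w_k\le\sum_kj_k(w_k-1)=-\frac{|\sum_i\lambda_i\mathbf n_i|^2}{s+1}.\tag{16}
$$

When $\sum\lambda_i\mathbf n_i=0$, all $w_k$ equal 1 and the left-hand side attains its maximum, zero.

The horizontal parts of the vectors $\lambda_i\mathbf n_i$ have lengths $\sqrt8/(3r)$, $\sqrt8\,r/3$ and $\sqrt{1-s^2/9}$. For $d^2<5/9$ these are the sides of a non-degenerate triangle. Up to a common rotation there are therefore exactly two maxima on the torus, and they are complex conjugate. By Eq. (16), $\mathrm{Re}\,S$ decreases quadratically away from them.

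These points also maximize $\sum j_k\ln w_k$ over all $x_i\in\mathbb C$. Differentiating that function gives

$$
x_i\frac{\partial}{\partial x_i}\big[j_1\ln(x_2-x_3)+\text{cyclic}\big]=\frac{2\lambda_i|x_i|^2}{1+|x_i|^2}=\lambda_i+\mu_i .
$$

Thus they are critical points of the complex function $S(E;\xi)$.

Let $\xi^*$ be one of them. Denote by $H$ the Hessian of $S(P_2;\xi)$ and by $v$ the gradient of $S(P_1;\xi)$, both taken in the two angles at $\xi^*$. Outside fixed neighborhoods of the maxima the integrand is smaller by a factor $e^{-\mathrm{const}\cdot t^2+O(t)}$. Inside them, rescale the angular deviations by $1/t$ and use dominated convergence. The two conjugate Gaussian integrals give, for $t\in M\mathbb Z$,

$$
\mathcal C(t)=A(t)\big[\cos(\theta_2t^2+\theta_1t+\theta_0)+o(1)\big],\qquad A(t)>0,\tag{17}
$$

with real constants $\theta_2,\theta_1$ and

$$
\theta_0=\mathrm{Im}\,[S(P_0;\xi^*)+\Delta]-\tfrac12\arg\det(-H),\qquad \Delta=-\tfrac12\,v\cdot H^{-1}v .\tag{18}
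$$

The ratios of the coordinates $x_i^*$ are algebraic numbers. Consequently $\Delta$ and $\exp[i(\theta_0-\mathrm{Im}\,\Delta)]$ are algebraic.

### C. The constant term of the phase

**Lemma 5.** *The number $B$ can be chosen so that $\theta_0/\pi$ is irrational for every oscillatory link used in Proposition 3.*

*Proof.* We first find the critical point. Write

$$
S(E;\xi)=\sum_k(j_k\ln\sinh u_k-e_ku_k),\qquad (e_1,e_2,e_3)=\Big(\frac{d+s}3,\frac{d-s}3,0\Big).
$$

Stationarity under the constraint $\sum u_k=0$ means that $j_k\coth u_k=\sigma+e_k$, with a common $\sigma$. With $y_k^\pm=e_k\pm j_k$ this gives

$$
e^{2u_k}=\frac{\sigma+y_k^+}{\sigma+y_k^-},\qquad \sinh^2u_k=\frac{j_k^2}{(\sigma+y_k^+)(\sigma+y_k^-)} .\tag{19}
$$

The constraint requires the vanishing of

$$
\prod_k(\sigma+y_k^+)-\prod_k(\sigma+y_k^-)=2(s+1)(\sigma^2+\tau^2),\qquad \tau^2=\frac{(s-1)(5/9-d^2)}{s+1}.
$$

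We take $\sigma=i\tau$. Evaluating the same polynomial identity at the points $-y_k^\pm$ gives

$$
|\sigma+y_1^\pm|^2=\frac{4(3\pm1)\,r(1+d)(3\pm s)}{9(s+1)},\qquad |\sigma+y_3^\pm|^2=\frac{32(s-1)}{9(s+1)} .\tag{20}
$$

The case $k=2$ follows by the replacement $r\to1/r$, which turns $y_1^\pm$ into $-y_2^\mp$.

*a. Shifting links.* Let a prime denote the derivative with respect to $\ln r$, so that $s'=d$ and $d'=s$. The factorizations in Sec. III C give

$$
P_1=a\big[(\tilde\alpha+\beta)E+(\tilde\alpha-\alpha)E'\big],\qquad \tilde\alpha\ne\alpha .
$$

The term proportional to $E$ does not contribute to $v$. Differentiating the stationarity condition with respect to $\ln r$, we get

$$
\Delta=\tfrac12a(\tilde\alpha-\alpha)^2G,\qquad G=\sum_k(j_k'\coth u_k-e_k')\,u_k' .
$$

By Eq. (19),

$$
\mathrm{Im}\,G=-\tfrac12\sum_{k,\pm}\pm\,(y_k^\pm)'\,[\arg(\sigma+y_k^\pm)]' .
$$

The two terms with $k=3$ cancel. For the others we use

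$$
\tau\,[\arg(\sigma+y)]'=y\,(\ln|\sigma+y|)'-y' .
$$

Together with Eq. (20), this yields $-36\,\tau\,\mathrm{Im}\,G=Y(d)-Y(-d)$, where

$$
Y(d)=(T_+-T_-)\Big[1+\frac s{1+d}-\frac d{s+1}\Big]+\frac{d\,T_+}{s+3}-\frac{d\,T_-}{s-3}-24s(s+d).
$$

Here $T_\pm=9\,y_1^\pm(y_1^\pm)'$, that is,

$$
T_+=8s^2+12s-16+(17s+3)d,\qquad T_-=-4s^2+6s+8+(5s-3)d .
$$

Taking the part odd in $d$ and using $d^2=s^2-4$, we obtain

$$
\mathrm{Im}\,G=\frac d{3\tau}\left[\frac{5(s-1)}{5-s^2}+\frac{5(s-1)}{9-s^2}-\frac3{s+1}\right].\tag{21}
$$

We have $d\ne0$ and $2<s<\sqrt5$. In the bracket, the first term exceeds 5, the second is positive, and the last is smaller than 1 in absolute value. So $\mathrm{Im}\,\Delta$ is a non-zero algebraic number.

By the Hermite–Lindemann theorem, the exponential of a non-zero algebraic number is transcendental [14]. Hence $e^{i\theta_0}$ is transcendental, and $\theta_0/\pi$ is irrational. This holds for every choice of $B$.

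*b. Proportional links.* There are two of these, with $r=\hat\rho_1$ and $r=\hat\rho_2$. By Eq. (7), $P(t)=rF(t)E+\mathrm{const}$. Thus $\Delta=0$ and

$$
\theta_0=rV\Phi+\mathrm{const},\qquad \Phi=\mathrm{Im}\,S(E;\xi^*),
$$

where $\Phi$ and the constant do not depend on $B$. If $\Phi/\pi$ is irrational, then $\theta_0/\pi$ is rational for at most one value of $V$. It then suffices to exclude at most two values of $B$ in Lemma 1.

Suppose instead that $\Phi/\pi$ is rational. By Eq. (19), there is a positive integer $h$ such that all $hy_k^\pm$ are integers and

$$
\prod_{k,\pm}\left(\frac{y_k^\pm+\sigma}{y_k^\pm-\sigma}\right)^{\pm hy_k^\pm}=1\tag{22}
$$

in the quadratic field $\mathbb Q(\sigma)$.

Write $r=q/p$ in lowest terms. The numerator of $s+3$ is

$$
p^2+3pq+q^2=(p-q)^2+5pq .
$$

It exceeds 5 and is divisible by none of 2, 3 and 25. It therefore has a prime factor $\varpi>5$. Modulo $\varpi$ we have $s\equiv-3$, $1-d^2\equiv-4$ and $\sigma^2\equiv80/9$.

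By Eq. (20), all factors in Eq. (22) are units at the primes above $\varpi$, except those containing $y_1^+$ and $y_2^-$. For these two, the norm has the same positive valuation as $s+3$. Moreover, $y_1^+-y_2^-=2(s+3)/3$, and $2\sigma$ is a unit.

Hence, at one prime above $\varpi$, both $y_1^++\sigma$ and $y_2^-+\sigma$ have this positive valuation, while their conjugates are units. The valuation of the left-hand side of Eq. (22) is then a positive multiple of $h(y_1^+-y_2^-)\ne0$. This is a contradiction. ∎

### D. Bypassing the zeros: proof of Theorem 1

Fix $B$ as in Lemma 5. Let $K$ be the total number of links in the two chains of Proposition 3, and choose $M$ for all of them.

First we show that, for any one of these links and any three distinct positive rationals $\gamma_1,\gamma_2,\gamma_3$, *the coefficient $Z$ cannot vanish at all three points $\gamma_it\in M\mathbb Z$ when $t$ is large.*

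For non-oscillatory links this follows from Lemma 4. For an oscillatory link, choose integers $k_i$, not all zero, with

$$
\sum k_i\gamma_i=\sum k_i\gamma_i^2=0 .
$$

The Vandermonde determinant shows that $\sum k_i\ne0$. If three zeros occurred for arbitrarily large $t$, Eq. (17) would give, along these $t$,

$$
\theta_2\gamma_i^2t^2+\theta_1\gamma_it+\theta_0\in\frac\pi2+\pi\mathbb Z+o(1).
$$

Multiply by $k_i$, add, and pass to the limit. We get $\theta_0\sum k_i\in(\pi/2)\mathbb Z$, contrary to Lemma 5.

Now let $t_0$ be a large multiple of $119^{2K}M$. Consider the strip of distinct parameter values

$$
t_{i,k}=t_0\,10^i\,(1406/119)^k\in M\mathbb Z,\qquad i\ge0,\quad 0\le k\le2K .
$$

To the site $(i,k)$ attach the mode $\mathcal M(Q(B+t_{i,k}))$. Call the site *good* if all $K$ links have $Z\neq0$ at $t=t_{i,k}$, and *bad* otherwise. By Proposition 3, interacting triads connect the mode at a good site to the modes at the sites $(i+1,k)$ and $(i,k+1)$.

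Divide the strip into square blocks of $2K+1$ columns. Within two adjacent blocks, the ratios of the parameters belong to a fixed finite set. So for $t_0$ large enough, each link vanishes at no more than two sites of any such pair of blocks. The pair therefore contains at most $2K$ bad sites.

It follows that each pair of adjacent blocks is crossed by a row of good sites, and each block by a column of good sites. The good column of a block joins the good rows of the two pairs containing that block. These rows and columns form an infinite connected set, and hence give an infinite cluster of interacting triads.

For each permitted $t_0$, this cluster contains a mode from the first block, of degree $O(t_0^2)$. A given mode arises in this way from boundedly many $t_0$. Since $t_0$ runs over all large members of an arithmetic progression, the bound $\mathrm{const}\cdot\sqrt L$ follows. ∎

## VI. ARBITRARILY LARGE STARS

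We now prove Theorem 2. Let $p,q$ be coprime, with $p\equiv q\equiv1\pmod6$ and $3/2<r=q/p<8/5$. Put $h=(p^2+q^2)/2$ and

$$
\begin{aligned}
\ell_1&=\frac{(t-1)(pt+q)}q, & m_1&=\frac{(pt+q)(pt-p+q)}{3h},\\
\ell_2&=\frac{t(qt-q-p)}p, & m_2&=\frac{(qt-p)(qt-q-p)}{3h},\\
\ell_3&=t(t-1), & m_3&=\frac{2(t^2-t+1)}3 .
\end{aligned}\tag{23}
$$

Then $m_1+m_2=m_3$. Also $\ell_1+1=t(pt-p+q)/q$ and $\ell_2+1=(t-1)(qt-p)/p$, so that

$$
\Big(\frac{m_1}{N_1},\frac{m_2}{N_2},\frac{m_3}{N_3}\Big)=\frac{(q^2,\ p^2,\ p^2+q^2)}{3h\,t(t-1)} .
$$

Thus Eq. (1a) holds. All six numbers in Eq. (23) are integers if

$$
t\equiv2\pmod3,\qquad t\equiv0\pmod{pq},\qquad qt\equiv p\pmod h,\tag{24}
$$

because the last condition also gives $h\mid pt+q$. The sum of the degrees, $t(t-1)(1+r+1/r)-1$, is then odd.

As $t\to\infty$, Eq. (6) holds with $\kappa=2/(3s)$. For large $t$, therefore, the degrees are distinct, $1\le m_i\le\ell_i$, and the triangle inequalities hold. Since $s^2<5$,

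$$
d^2>\frac{25}{36}>1-\frac{16}{45}>1-4\kappa^2 .
$$

By Lemma 4 the triad is interacting for large $t$.

The active mode in Eq. (23) does not depend on $p$ and $q$. Choose $K$ pairs $(p,q)$ successively, taking both numbers congruent to 1 modulo 6 and modulo all earlier products $pqh$. The prime number theorem for arithmetic progressions supplies pairs of primes with these properties and with the required ratio.

The $K$ products $pqh$ are then pairwise coprime and prime to 3. Hence conditions (24) for all $K$ pairs have arbitrarily large common solutions $t$. Each sufficiently large solution gives $K$ distinct interacting triads with one common active mode. This star is held together by AA-connections, so it cannot be divided by cutting PP-connections. ∎

## VII. CONCLUSIONS

### A. What has been established

- Exact resonances of planetary waves on the sphere form an infinite cluster, as anticipated in Ref. [1]. This remains true after all triads with zero interaction coefficient are discarded. Without a spectral cutoff, the resonant system therefore does not split into finite clusters.
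- The number of modes with $\ell\le L$ lying in infinite clusters grows at least like $\sqrt L$.
- The largest values found for $\ell\le1000$, namely 130 triads in a PP-irreducible cluster and 10 triads at one mode, are effects of the cutoff. Neither quantity is bounded.

### B. Limitations and open questions

- The construction uses degrees far beyond the range in which the barotropic model describes the Earth's atmosphere. It does not affect the meteorological conclusions of Ref. [1]. Whether the 3691-triad cluster of that paper extends to infinity remains open.
- Consecutive triads in our infinite chains share passive modes. Theorem 1 therefore does not imply an energy flux to arbitrarily small scales. Is there an infinite PP-irreducible cluster?
- Is the infinite cluster unique, and do infinite clusters contain a positive fraction of all resonant triads?
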